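\documentclass[10pt, a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
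\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\tri}{{\vartriangle}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lie}{Lie}

\title[]{A short construction of collapsed ancient Ricci flows \\ on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of curvature computations, of the theorem of Pediconi and Sbiti on ancient homogeneous Ricci flows that collapse to an Einstein metric on the base of a torus bundle. The same argument shows that the torus does not have to be maximal.
\end{abstract}

\maketitle

\section{Introduction}

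A family of Riemannian metrics $g(t)$ on a compact manifold $M$ is a {\it Ricci flow} if
$$
\tfrac{\partial}{\partial t} g(t) = -2\Ric(g(t)) \,\, ,
$$
and it is {\it ancient} if it exists for all $t \leq 0$. Ancient flows arise as models of singularities. They are hard to produce, because the equation cannot in general be solved backwards in time. \smallskip

When $M = \fG/\fH$ is a homogeneous space of a compact Lie group, the flow of $\fG$-invariant metrics is an ODE. An ancient solution of this ODE is {\it collapsed} if the scale-invariant quantity $\inj(g(t))\,|\Rm(g(t))|^{1/2}$ has infimum zero. B\"ohm, Lafuente and Simon \cite{BLS} showed that the non-collapsed solutions come out of Einstein metrics on $M$. Collapse, by contrast, requires $M$ to be a homogeneous torus bundle \cite{BWZ,BLS}. Following the examples in \cite{BKN,Bu,LW,BLS,Sb}, Pediconi and Sbiti obtained a general existence theorem \cite[Thm.\ A]{PS}. \smallskip

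Our purpose is to give a simpler proof of their theorem, which reads as follows.

\begin{thmint}[Pediconi--Sbiti] \label{main-A}
Consider compact, connected Lie groups $\fH \subsetneq \fK = \fT\fH \subsetneq \fG$, where $\fT$ is a maximal torus, of dimension $d \geq 1$, in a compact complement of $\fH$ in $\fN_{\fG}(\fH)$. Let $\bar g$ be a $\fG$-invariant Einstein metric on $N = \fG/\fK$ with volume one and coindex $q$. Then $M = \fG/\fH$ carries a $\big(\frac{d(d+1)}2+q-1\big)$-parameter family of collapsed, ancient, $\fG$-invariant Ricci flows. After rescaling, as $t \to -\infty$, the fibers of $M \to N$ shrink to points and the metrics converge to $(N,\bar g)$ in the Gromov--Hausdorff topology.
\end{thmint}

The coindex is recalled in Section \ref{subsec:coindex}. As in \cite{PS}, parameters are counted modulo scaling and time translation. More precisely, in a {\it $k$-parameter family} the metrics $g(0)$ form a $k$-dimensional manifold, and no two members are related by $g_2(t) = c\,g_1(t_0+t/c)$ with $c>0$, $t_0 \in \bR$. The rescaling can be taken to be $g(t)/(2\lambda|t|)$, where $\lambda$ is the Einstein constant of $\bar g$. The version for disconnected groups \cite[Thm.\ 4.3]{PS} follows in the same way (see Remark \ref{rem:disc}). \smallskip

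The argument of \cite{PS} depends on the maximality of $\fT$. Ours can do without it, at the cost of one more variable, and gives the following statement, which we have not found in the literature.

\begin{thmint} \label{main-B}
Let $\fH \subsetneq \fK \subsetneq \fG$ be compact, connected Lie groups such that $\fH$ is normal in $\fK$ and $\fK/\fH$ is a $d$-dimensional torus. Then the conclusion of Theorem \ref{main-A} holds for every $\fG$-invariant Einstein metric $\bar g$ on $\fG/\fK$ with volume one, coindex $q$ and positive Einstein constant.
\end{thmint}

For instance, every invariant Einstein metric on an Aloff--Wallach space $\mathsf{SU}(3)/\mathsf{S}^1$ is the rescaled backward limit of a left-invariant ancient flow on $\mathsf{SU}(3)$. The more recent papers \cite{KPS,KP} address the converse problem of finding an Einstein limit for a given ancient flow. In particular, by \cite{KP}, every ancient homogeneous flow on a compact manifold has a blow-down limit which is locally the product of an Einstein manifold and a flat factor. \smallskip

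We keep from \cite{PS} the plan of viewing the collapsed limit as an equilibrium and taking its unstable manifold. There, the equilibrium is the degenerate tensor $0 \oplus \bar g$. The connection and the curvature are therefore extended to degenerate tensors, and then differentiated, by Lie algebra computations. Ancientness is obtained from an estimate of O'Neill's tensor and a theorem of Lafuente \cite{La}, and collapse from a curvature bound of Wang and Ziller \cite{WZ}.

All of these steps can be avoided by a change of variable. We write the metric as $|L\theta|^2+b$, where $\theta$ is a connection form, $b$ is a metric on $N$ and $L$ is a triangular matrix. After stretching the fiber coordinates by $L$, it takes the local form
$$
|\dd y + LA|^2 + b \,\, .
$$
This is a Riemannian metric for {\it every} $L$, and for $L=0$ it is the product of $b$ with $\bR^d$. Hence the flow is smooth across $L=0$ and the curvature is bounded there. The linearization is determined by the product structure and the symmetry $y \mapsto -y$. Finally, the diagonal entries of $L$ satisfy linear equations, which give both the positivity of the metrics and the parameter count. Apart from basic Riemannian geometry, we use only Bochner's Theorem and the Unstable Manifold Theorem for ODEs, both of which are also needed in \cite{PS}.

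The devices involved have a history. Unwrapping collapsed directions is classical \cite{CG} and was brought to the Ricci flow in \cite{Gl,Lo}. Evolving a frame in place of the metric goes back to Uhlenbeck's trick \cite{Ham} and underlies Lauret's bracket flow \cite{Lau}, where products of Einstein and Euclidean spaces already appear as limits. A gauge similar to our triangular one is used in \cite{BL}. \smallskip

Section \ref{sect:prel} contains the background material and Section \ref{sect:flow} sets up the ODE. Theorem \ref{main-A} is proved in Section \ref{sect:proofA}, and Theorem \ref{main-B} in Section \ref{sect:proofB}.

\medskip
\section{Preliminaries on homogeneous torus bundles} \label{sect:prel}

\subsection{Invariant tensors} \hfill \par

Assume the hypotheses of Theorem \ref{main-A}, and write $n \coloneqq \dim N \geq 1$ and $\Ric(\bar g) = \lambda \bar g$. From now on, $\fT$ denotes the finite quotient $\fK/\fH$ of the given torus, which is a maximal torus of $\fN_{\fG}(\fH)/\fH$. Its right action on $M$ commutes with $\fG$ and makes $\pi : M \to N$ a principal bundle. We identify $\gt \coloneqq \Lie(\fT) = \gk/\gh$ with the Euclidean space $\bR^d$ by choosing a basis. We also identify $\fG$-invariant tensors on $N$ with $\fK$-invariant tensors at the origin $o \coloneqq e\fK$. Symmetric $2$-tensors are written as quadratic forms, and $\pi^*$ is omitted.

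The first assertion of the next lemma corresponds to \cite[Lemma 2.1]{PS}.

\begin{lemma} \label{lem:max}
Every $\fG$-invariant vector field or $1$-form on $N$ is zero. Moreover, $\lambda>0$.
\end{lemma}

\begin{proof}
An invariant vector field is given by an $\Ad(\fK)$-fixed vector $X$ in an $\Ad(\fK)$-invariant complement $\gn$ of $\gk$ in $\Lie(\fG)$. Then $(\gk+\bR X)/\gh$ is an abelian subalgebra of $\Lie(\fN_{\fG}(\fH)/\fH)$ containing $\gt$, so $X=0$ by maximality. The case of $1$-forms follows by duality.

By Bochner's Theorem \cite[Thm.\ 1.84]{Bes}, Killing fields on a compact manifold with $\Ric \leq 0$ are parallel. So if $\lambda \leq 0$, the fields generating the $\fG$-action on $N$ commute with each other. They are then $\fG$-invariant, hence zero, which contradicts transitivity.
\end{proof}

Let $\theta \in \Omega^1(M,\bR^d)$ be the $\fG$-invariant connection form with horizontal space $\gn$ at $e\fH$. Separating vertical and horizontal directions, we can write any $(\fG{\times}\fT)$-invariant quadratic form on $M$ uniquely as
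\begin{equation} \label{eq:split}
\langle \theta, a\theta\rangle + 2\langle \theta, \zeta\rangle + \beta \,\, ,
\end{equation}
where $a$ is a constant symmetric matrix, $\zeta$ is an invariant $\bR^d$-valued $1$-form on $N$ and $\beta$ is an invariant quadratic form on $N$. By Lemma \ref{lem:max}, $\zeta=0$.

\subsection{The coindex and unstable manifolds} \label{subsec:coindex} \hfill \par

Let $\cM$ be the space of $\fG$-invariant metrics on $N$ and $\cM_1$ the hypersurface of those with volume one. The tangent space $T_b\cM_1$ consists of the invariant $b$-traceless forms. The $L^2$-gradient of the scalar curvature on $\cM_1$ is $-\Ric^0$, where $\Ric^0$ is the traceless Ricci tensor \cite[Prop.\ 4.17]{Bes}. Its Hessian at $\bar g$ is therefore represented by $-D$, where
$$
D \coloneqq \dd(\Ric^0)|_{\bar g} : T_{\bar g}\cM_1 \to T_{\bar g}\cM_1 \,\, .
$$
The {\it coindex} $q$ of $\bar g$ is the dimension of the sum $E$ of the eigenspaces of $D$ with negative eigenvalue.

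We use the following standard fact (see \cite{Ke} or \cite[Sect.\ 9.2]{Te}). It does not require hyperbolicity.

\begin{theorem}[Unstable Manifold Theorem] \label{thm:UMT}
Let $x_0$ be a zero of a smooth vector field on a finite-dimensional manifold. Let $E^u$ be the sum of the generalized eigenspaces of the linearization at $x_0$ whose eigenvalues have positive real part. Then each neighborhood $\cO$ of $x_0$ contains a submanifold $\cW \ni x_0$, with $T_{x_0}\cW = E^u$, such that every trajectory $x(s)$ with $x(0) \in \cW$ exists and lies in $\cO$ for all $s \leq 0$, and tends to $x_0$ as $s \to -\infty$.
\end{theorem}

\medskip
\section{The triangular Ricci flow} \label{sect:flow}

\subsection{Unwrapping the fibers} \hfill \par

For a real $d \times d$ matrix $L$ and a metric $b \in \cM$, set
$$
g_{L,b} \coloneqq |L\theta|^2 + b \,\, .
$$
When $L$ is invertible, this is a $(\fG{\times}\fT)$-invariant metric on $M$ and $\pi$ is a Riemannian submersion onto $(N,b)$. The next lemma contains all that we need to know about its curvature.

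\begin{lemma} \label{lem:key}
There are a symmetric matrix $V(L,b)$ and an invariant quadratic form $R(L,b)$ on $N$, defined and smooth for all matrices $L$ and all $b \in \cM$, such that:
\begin{itemize}
\item[a)] $\Ric(g_{L,b}) = \langle L\theta, V L\theta\rangle + R$ whenever $L$ is invertible;
\item[b)] $V(0,b) = 0$ and $R(0,b) = \Ric(b)$;
\item[c)] $V$ and $R$ are even functions of $L$.
\end{itemize}
Moreover, $|\Rm(g_{L,b})|$ stays bounded as $(L,b) \to (0,\bar g)$ with $L$ invertible.
\end{lemma}

\begin{proof}
Choose a local section $\sigma : U \to M$ of $\pi$ around $o$ which is horizontal at $o$. Then $A \coloneqq \sigma^*\theta$ vanishes at $o$. On $U \times \bR^d$, with points $(x,y)$, consider
$$
\hat g_{L,b} \coloneqq |\dd y + LA|^2 + b \,\, .
$$
This form is positive definite for every $L$, so its curvature depends smoothly on $(L,b)$. Define $V$ and $R$ as the restrictions of $\Ric(\hat g_{L,b})$ at the point $(o,0)$ to $\bR^d$ and to $T_oN$, respectively. Since $\hat g_{0,b}$ is the product of $b$ with a flat metric, b) holds. Since the reflection $y \mapsto -y$ takes $\hat g_{L,b}$ to $\hat g_{-L,b}$, c) holds.

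If $L$ is invertible, the map $(x,y) \mapsto \sigma(x)\cdot\exp(L^{-1}y)$ pulls $L\theta$ back to $\dd y + LA$. It is therefore a local isometry from $\hat g_{L,b}$ to $g_{L,b}$, and the curvature bound follows by homogeneity. The tensor $\Ric(g_{L,b})$ is $(\fG{\times}\fT)$-invariant, so it has the form \eqref{eq:split} with $\zeta=0$. As $L\theta$ pulls back to $\dd y$ at $(o,0)$, we get $a = L^{\top}VL$ and $\beta = R$, which is a). In particular $R$ is $\fK$-invariant for invertible $L$, and hence for all $L$ by continuity.
\end{proof}

\subsection{The flow and its linearization} \hfill \par

Let $\cT$ be the algebra of upper triangular $d \times d$ matrices, of dimension $\nu \coloneqq \frac{d(d+1)}2$, and let $\cT_+$ be the open set of those with positive diagonal. By the Cholesky decomposition, $L \mapsto L^{\top}L$ is a diffeomorphism from $\cT_+$ onto the positive definite matrices. Hence $(L,b) \mapsto g_{L,b}$ embeds $\cT_+ \times \cM$ in the space of invariant metrics on $M$.

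For a symmetric matrix $V$, let $V^{\tri} \in \cT$ be the unique solution of $V^{\tri} + (V^{\tri})^{\top} = 2V$. It has the same diagonal as $V$. We call {\it triangular Ricci flow} the system
\begin{equation} \label{eq:flow}
\dot L = (r\Id - V^{\tri})L \,\, , \qquad \dot b = -2(R - r\,b) \,\, , \qquad \text{where } \, r \coloneqq \tfrac1n \Tr_b R
\end{equation}
and the dot stands for $\frac{\dd}{\dd s}$. Since $R - r\,b$ is $b$-traceless, this is a smooth vector field on $\cT \times \cM_1$. The first equation gives $\frac{\dd}{\dd s}(L^{\top}L) = 2r L^{\top}L - 2L^{\top}VL$. So, by Lemma \ref{lem:key} a), as long as $L$ is invertible the metrics $h(s) \coloneqq g_{L(s),b(s)}$ satisfy
\begin{equation} \label{eq:normRF}
\dot h = -2\Ric(h) + 2r\,h \,\, .
\end{equation}

\begin{proposition} \label{prop:lin}
The point $(0,\bar g)$ is an equilibrium of \eqref{eq:flow}, with linearization $\lambda\Id_{\cT} \oplus (-2D)$. Its unstable subspace is $\cT \oplus E$, of dimension $\nu+q$.
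\end{proposition}

\begin{proof}
By Lemma \ref{lem:key} b), the factor $r\Id - V^{\tri}$ equals $\lambda\Id$ at $(0,\bar g)$, so the first equation linearizes to $\dot L = \lambda L$. The right-hand side of the second equation equals $-2\Ric^0(b)$ when $L=0$. It is even in $L$, so its derivative in $L$ vanishes there. The last claim follows from $\lambda>0$.
\end{proof}

\medskip
\section{Proof of Theorem \ref{main-A}} \label{sect:proofA}

\subsection{A preparatory result} \hfill \par

\begin{lemma} \label{lem:collapse}
Let $(L,b) \to (0,\bar g)$ with $L$ invertible, and put $g = g_{L,b}$. Then the diameter of the fibers tends to zero, $(M,g) \to (N,\bar g)$ in the Gromov--Hausdorff topology, and $\inj(g)\,|\Rm(g)|^{1/2} \to 0$.
\end{lemma}

\begin{proof}
The fibers have diameter at most $C\|L\|$, where $C$ is the Euclidean diameter of $\fT$. Projecting curves to $N$ and lifting them horizontally, we get
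$$
\td_b(\pi(p),\pi(p')) \leq \td_g(p,p') \leq \td_b(\pi(p),\pi(p')) + C\|L\| \quad \text{ for all } p,p' \in M \,\, .
$$
Since $\td_b \to \td_{\bar g}$ uniformly and $\pi$ is onto, Gromov--Hausdorff convergence follows. Now fix $u \in \gt \setminus \{0\}$ with $\exp(u)=e$. It generates a Killing field of constant length $|Lu|$, whose orbits are therefore closed geodesics. Thus $\inj(g) \leq \frac12|Lu| \to 0$, while $|\Rm(g)|$ is bounded by Lemma \ref{lem:key}.
\end{proof}

\subsection{The existence theorem} \hfill \par

\begin{proof}[Proof of Theorem \ref{main-A}]
Both $r$ and $r - V_{11}$ equal $\lambda>0$ at $(0,\bar g)$, so they are positive on a neighborhood $\cO$ of this point in $\cT \times \cM_1$. Let $\cW \subset \cO$ be given by Theorem \ref{thm:UMT}. By Proposition \ref{prop:lin}, it is tangent to $\cT \oplus E$. After shrinking $\cW$, the projection $\cW \to \cT$ is therefore a submersion, and its image contains $\varepsilon\Id$ for some $\varepsilon>0$. Hence
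$$
\cS \coloneqq \{(L,b) \in \cW : L \in \cT_+ \, , \,\, L_{11} = \varepsilon\}
$$
is a non-empty manifold of dimension $\nu+q-1$. We show that it parametrizes the required family. \smallskip

Let $(L(s),b(s))$, $s \leq 0$, be the trajectory through a point of $\cS$. Since $L$ and $V^{\tri}$ are triangular,
\begin{equation} \label{eq:diag}
\dot L_{ii} = (r - V_{ii})\,L_{ii} \,\, .
\end{equation}
So $L(s)$ remains in $\cT_+$, and $h(s) = g_{L(s),b(s)}$ is a Riemannian metric for all $s \leq 0$. Put
$$
\rho(s) \coloneqq \exp\Big({-2}\int_0^s r\Big) \,\, , \qquad t(s) \coloneqq \int_0^s \rho \,\, , \qquad g(t(s)) \coloneqq \rho(s)\,h(s) \,\, .
$$
By \eqref{eq:normRF}, $\frac{\dd g}{\dd t} = \dot h - 2r\,h = -2\Ric(h) = -2\Ric(g)$. As $r>0$, we have $\rho \geq 1$ and so $t(s) \leq s$. Thus $g(t)$ is an ancient Ricci flow. By Lemma \ref{lem:collapse} it is collapsed, and the rescaled metrics $g/\rho = h$ shrink the fibers and converge to $(N,\bar g)$. Since $\frac{\dd\rho}{\dd t} = -2r \to -2\lambda$, the factor $\rho$ may be replaced by $2\lambda|t|$. \smallskip

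Finally, suppose that two of these flows satisfy $g_2(t) = c\,g_1(t_0+t/c)$. Exchanging them if necessary, we can assume $t_0 \leq 0$. Then $h_2(0)$ is a multiple of $h_1(s_0)$ for some $s_0 \leq 0$. Both metrics give the base volume one, so they are equal. Hence the first trajectory passes at time $s_0$ through the initial point of the second. By \eqref{eq:diag} and the choice of $\cO$, the entry $L_{11}$ is strictly increasing, so it takes the value $\varepsilon$ only at $s=0$. Therefore $s_0=0$, and the two points of $\cS$ coincide.
\end{proof}

\begin{remark} \label{rem:disc}
In \cite[Thm.\ 4.3]{PS}, $M$ is connected but $\fG$ and $\fH$ need not be. There $\fK = \fH\fK^{\circ}$, where $\fK^{\circ}/\fH^{\circ}$ is a maximal torus of $\fN_{\fG}(\fH^{\circ})/\fH^{\circ}$ normalized by $\fH$, and $\nu$ is the dimension of the space of $\Ad(\fH)$-invariant quadratic forms on $\gt$. To recover the $(\nu+q-1)$-parameter family in this case, apply Section \ref{sect:flow} to the finite cover $\fG^{\circ}/\fH^{\circ} \to \fG^{\circ}/\fK^{\circ}$ of the fibration, with $\gn$ invariant under all of $\Ad(\fK)$. Choose the basis of $\gt$ orthonormal for an $\Ad(\fH)$-invariant inner product and adapted to an orthogonal splitting into irreducible modules. Let $\cT^{\fH} \subset \cT$ be the subalgebra of equivariant matrices.

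An equivariant symmetric matrix has scalar diagonal blocks by Schur's Lemma. So $V \mapsto V^{\tri}$ maps such matrices bijectively onto $\cT^{\fH}$, and $\dim \cT^{\fH} = \nu$. If $L \in \cT^{\fH}$ is invertible and $b$ is $\Ad(\fK)$-invariant, then $g_{L,b}$ descends to a $\fG$-invariant metric on $M$. Hence $V$ is equivariant and $R$ is $\Ad(\fK)$-invariant, and by continuity this holds for all $L \in \cT^{\fH}$. Thus \eqref{eq:flow} restricts to $\cT^{\fH} \times \cM_1$, with $\cM_1$ referring to $\fG/\fK$. Since $\Id \in \cT^{\fH}$, and the bounds in Lemma \ref{lem:collapse} pass to the quotient, the proof above applies with $\cT^{\fH}$ in place of $\cT$.
\end{remark}

\medskip
\section{Proof of Theorem \ref{main-B}} \label{sect:proofB}

Maximality was used only in Lemma \ref{lem:max}. The inequality $\lambda>0$ is now a hypothesis, but the space $\cB$ of invariant $\bR^d$-valued $1$-forms on $N$ may be non-zero. We therefore let the connection vary. For $B \in \cB$, put
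$$
\omega \coloneqq L\theta + B \,\, , \quad g_{L,B,b} \coloneqq |\omega|^2 + b \,\, , \qquad
\eta \coloneqq \dd y + LA + B \,\, , \quad \hat g_{L,B,b} \coloneqq |\eta|^2 + b \,\, .
$$
Again $\hat g_{L,B,b}$ is a metric on $U \times \bR^d$ for all $(L,B,b)$. At $(o,0)$, write its Ricci tensor as
$$
\langle \eta, V\eta\rangle + 2\langle \eta, Z\rangle + R \,\, ,
$$
where $Z : T_oN \to \bR^d$ is linear and $R$ is a quadratic form on $T_oN$. Then $V$, $Z$ and $R$ are smooth in $(L,B,b)$, and at $(0,0,b)$ they equal $0$, $0$ and $\Ric(b)$. The reflection $y \mapsto -y$ shows that $R$ is even in the pair $(L,B)$.

For invertible $L$, the map in the proof of Lemma \ref{lem:key} pulls $\omega$ back to $\eta$. Applying \eqref{eq:split} with the invariant connection $L^{-1}\omega$ in place of $\theta$, we see that $Z$ and $R$ are $\fK$-invariant and that
$$
\Ric(g_{L,B,b}) = \langle \omega, V\omega\rangle + 2\langle \omega, Z\rangle + R \,\, .
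$$
By continuity, $Z$ and $R$ are $\fK$-invariant for all $L$. So we obtain a smooth vector field on $\cT \times \cB \times \cM_1$ by adding to \eqref{eq:flow} the equation
$$
\dot B = (r\Id - V^{\tri})B - 2Z \,\, .
$$
Along its trajectories $\dot\omega = (r\Id - V^{\tri})\omega - 2Z$, and so $h = g_{L,B,b}$ satisfies \eqref{eq:normRF} while $L$ is invertible.

The point $(0,0,\bar g)$ is an equilibrium. As in Proposition \ref{prop:lin}, the linearized equations for $L$ and $b$ do not involve $B$ and are given by $\lambda\Id_{\cT} \oplus (-2D)$. In other words, the projection onto $\cT \oplus T_{\bar g}\cM_1$ intertwines the full linearization with this operator. It therefore maps the unstable subspace onto $\cT \oplus E$. Hence $\dim\cW \geq \nu+q$, and $\cW \to \cT$ is a submersion near the equilibrium.

The map $(L,B,b) \mapsto g_{L,B,b}$ is an embedding of $\cT_+ \times \cB \times \cM$. Lemma \ref{lem:collapse} holds as $(L,B,b) \to (0,0,\bar g)$ with the same proof: the fiber metric is still $L^{\top}L$, the map $\pi$ is a Riemannian submersion onto $(N,b)$, and the curvature is that of $\hat g_{L,B,b}$. The proof of Theorem \ref{main-A} now applies word for word and yields a manifold $\cS$ of dimension at least $\nu+q-1$. Any submanifold of $\cS$ of dimension $\nu+q-1$ gives the required family. \qed

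\end{document}
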